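# Ancient solutions of the Yang–Mills–Higgs flow on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-energy ancient solutions of the Yang–Mills–Higgs flow on Higgs bundles over a compact Kähler manifold of any dimension. They correspond bijectively to filtrations by saturated Higgs subsheaves with increasing slopes, together with Hermitian–Einstein metrics on the reflexive hulls of the quotients. As $t\to-\infty$, each solution converges exponentially off the singular set of its filtration, and its curvature blows up at every point of that set.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$. Integrals over $X$ use the volume form normalised to total mass one. We put $\deg S=\int i\Lambda F_{\det S}$. Let $(E,\phi)$ be a Higgs bundle of rank $r$. For a Hermitian metric $H$ set $K_H=i\Lambda(F_H+[\phi,\phi^{*_H}])$. We study the flow
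$$H_t^{-1}\partial_tH_t=-K_{H_t}.\tag{1}$$

If $g_t^{-1}\partial_tg_t=-\frac12K_{H_t}$ and $g_0=1$, then $H_t=g_t^*H_0$. The pairs $y_t=g_t\cdot(\bar\partial,\phi)$ then solve the Yang–Mills–Higgs (YMH) flow on the fixed Hermitian bundle $(E,H_0)$, up to a constant rescaling of time. Every YMH trajectory of Higgs pairs arises in this way, by solving the fibrewise ODE $\dot gg^{-1}=-\frac12K(y_t)$.

A smooth solution on $(-\infty,0]$ is *ancient*. It has *finite energy* if $\liminf_{t\to-\infty}\|K_{H_t}\|_{L^1}<\infty$. By §4.1, this is equivalent to boundedness of the YMH functional $\|K_{H_t}\|_{L^2}^2$.

### Previous results

To my knowledge, the best algebraic result on ancient solutions is Wilkin's theorem [W1] for Riemann surfaces. It says that a complex gauge orbit contains a trajectory converging smoothly, as $t\to-\infty$, to a critical point $\bigoplus Q_i$ if and only if the Higgs bundle has a filtration by subbundles with quotients $Q_i$. Here the $Q_i$ are polystable with increasing slopes.

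Wilkin [W2] proved an analogue for quivers, including a local homeomorphism between the negative slice and the unstable set. Unstable manifolds near smooth critical points are constructed analytically in [NKM], and for elliptic functionals in [CM]. These constructions do not identify holomorphic structures.

In higher dimensions, the algebraic results I know concern $t\to+\infty$. The limit is the reflexive hull of the graded Harder–Narasimhan–Seshadri sheaf [DW, J, Sib, LZ]. For $\phi=0$, the bubbling set is identified in [SW], and finer asymptotics with locally free graded object are obtained in [La]. Forward infinite-time bubbling on $\mathbb R^4$ is constructed in [SWZ].

### New results

An *increasing filtration* is a chain $0=E_0\subsetneq\dots\subsetneq E_\ell=E$ of saturated $\phi$-invariant subsheaves whose quotients $Q_i=E_i/E_{i-1}$ have slopes $\lambda_1<\dots<\lambda_\ell$. Let $Z$ be the set where some $E_i$ is not a subbundle. It is analytic of codimension at least two. Put $X^\circ=X\setminus Z$.

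Following [BS], a smooth metric $h$ on the locally free locus of a reflexive sheaf is *admissible* if $F_h\in L^2$ and $\Lambda F_h\in L^\infty$. A *datum* is an increasing filtration together with admissible metrics $h_i$ on $Q_i^{**}$ satisfying $K_{h_i}=\lambda_i$. Such metrics exist exactly when the Higgs sheaves $Q_i^{**}$ are polystable (see Lemma 6).

Split the filtration orthogonally over $X^\circ$ using a smooth metric $H_*$ on $E$, and define
$$R_t=\bigoplus_i e^{-\lambda_it}h_i .$$
For two metrics, let $d(G,H)=|\log(G^{-1}H)|_{\rm op}$ be their pointwise distance.

**Theorem 1.**

(a) *For every datum there is exactly one ancient solution of (1) with $\int d(H_t,R_t)\to0$ as $t\to-\infty$. It is independent of $H_*$, has finite energy, and satisfies $\int d(H_t,R_t)\le Ce^{ct}$ for some $c>0$.*

(b) *Every finite-energy ancient solution arises from exactly one datum.*

(c) *As $t\to-\infty$, the corresponding trajectory $y_t$ converges exponentially in $C^\infty_{\rm loc}(X^\circ)$, with no gauge transformations or subsequences. The formula*
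$$\theta[\xi]=\lim_{t\to-\infty}e^{\lambda_it/2}g_t\xi\qquad(\xi\in E_i)$$
*defines a unitary Higgs isomorphism from $\bigoplus(Q_i,h_i)|_{X^\circ}$ to the limit.*

(d) *There is $c>0$ such that, for every open set $U$ meeting $Z$, we have $\sup_U|F_{H_t}|\ge e^{c|t|}$ for all sufficiently negative $t$.*

This extends Wilkin's theorem in four ways:

- The dimension is arbitrary.
- Singular filtrations are allowed, and $Z$ is exactly the blow-up set.
- Backward convergence is proved rather than assumed.
- The criterion on gauge orbits becomes a bijection on solutions.

The energy hypothesis cannot be dropped. On the trivial line bundle, $H_t=\exp(e^{-\mu t}f)$ is ancient whenever $i\Lambda\partial\bar\partial f=-\mu f$.

**Corollary 2.** *Let $x=\bigoplus x_i$ be a smooth critical point, decomposed into eigenbundles of $K$ with increasing eigenvalues. The trajectories converging smoothly to $x$ as $t\to-\infty$ are in canonical bijection with isomorphism classes of triples $(E,E_\bullet,\theta)$. Here $E_\bullet$ is a filtration of a Higgs bundle $E$ by Higgs subbundles, and $\theta$ consists of Higgs isomorphisms $E_i/E_{i-1}\to x_i$. For two summands this set is $\operatorname{Ext}^1_{\rm Higgs}(x_2,x_1)$.*

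**Corollary 3.** *The complex gauge orbit of $(E,\phi)$ contains a finite-energy trajectory on $\mathbb R$ with backward reflexive limit $\mathcal U$ and forward reflexive limit $\mathcal L$ if and only if both of the following hold:*

- *$\mathcal U\cong\bigoplus Q_i^{**}$ for an increasing filtration with polystable $Q_i^{**}$;*
- *$\mathcal L\cong\mathrm{Gr}^{HNS}(E,\phi)^{**}$.*

**Example.** On $\mathbb{CP}^2$, take $\phi=0$ and the Koszul sequence
$$0\to\mathcal O(-1)\to\mathcal O^2\to\mathcal I_p(1)\to0 .$$
Theorem 1 gives a smooth eternal Yang–Mills flow on the trivial bundle. As $t\to-\infty$, it blows up exactly at $p$ and converges elsewhere to $\mathcal O(-1)\oplus\mathcal O(1)$, which has a different second Chern class.

**Method.** Flowing from approximate data at time $-T$ and using the distance-decreasing property is Wilkin's idea. We combine it with an $L^1$ truncation of singular metrics (§3). For the converse, we extract a filtration using Ruelle's form of the Oseledets theorem and the method of Uhlenbeck–Yau and Simpson (§4). The central step shows that the second fundamental forms are square integrable over all of space-time (§5).

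## 2. Preliminaries

Write $D''=\bar\partial+\phi$, $D'_H=\partial_H+\phi^{*_H}$ and $\Delta=i\Lambda\partial\bar\partial$. The symbols $\|\cdot\|$ and $\|\cdot\|_1$ denote $L^2$ and $L^1$ norms, computed with the metric under discussion. Constants $C,c>0$ may change from line to line and do not depend on time.

### 2.1 Quoted results

**(T1)** [S, §§3, 6]. The flow (1) exists for all positive time from any smooth metric. Along it, $\partial_tK=-(D')^*D'K$. On self-adjoint endomorphisms, $|D'u|=|D''u|$. If $H=GP$, then $D'_H=D'_G+P^{-1}D'_GP$ and
$$\Delta\operatorname{tr}P=\operatorname{tr}\big(P(K_G-K_H)\big)+|(D''P)P^{-1/2}|_G^2.\tag{2}$$
A Higgs subbundle $S$ with orthogonal projection $\pi$ has $K_S=\pi K\pi-\mathcal N$, where $\mathcal N\ge0$ and $\operatorname{tr}\mathcal N=|D''\pi|^2$.

**(T2)** [D; S, §5]. Donaldson's functional $M$ has first variation $\int\operatorname{tr}(K_HH^{-1}\dot H)$. With $\vartheta_T(z)=\int_0^T(1-s/T)e^{sz}ds$, it satisfies
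$$\frac{M(He^{Tv})-M(H)}T=\int\operatorname{tr}(K_Hv)+\int\langle\vartheta_T(\operatorname{ad}v)D''v,D''v\rangle_H .\tag{3}$$
In particular,
$$M(H)-M(G)\ge\int\operatorname{tr}\big(K_G\log(G^{-1}H)\big).\tag{4}$$

**(T3)** [UY; S, §5]. An orthogonal projection $\pi\in W^{1,2}$ with $(1-\pi)D''\pi=0$ is almost everywhere the projection onto a saturated Higgs subsheaf.

**(T4)** A polystable reflexive Higgs sheaf has an admissible metric with $K$ equal to its slope [BiS]. For any admissible metric, local holomorphic sections have locally bounded norm [BS, Theorem 2].

**(T5)** [BS, Proposition 1]. In a holomorphic frame on a ball, bounds on $H$, $H^{-1}$ and $\Lambda F_H$ give interior $C^{1,\alpha}$ bounds on $H$.

Consequently, for solutions of (1), bounds on $H,H^{-1},K,\phi$ give bounds on all derivatives on smaller parabolic cylinders. Indeed, $\Lambda F_H$ and $\partial_tH$ are bounded, so interpolation makes $\nabla H$ Hölder continuous in space-time. Schauder estimates then apply to the semilinear equation (1).

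**(T6)** [R, Proposition 1.3]. Let $G_T=G_0e^{u_T}$, $T\in\mathbb N$, be inner products on $\mathbb C^r$. Suppose that $d(G_T,G_{T+1})$ is bounded and that the ordered eigenvalues of $u_T/T$ converge. Then $u_T/T$ converges to some $v$. Moreover, $T^{-1}\log|\xi|^2_{G_T}\to\lambda$ for every eigenvector $\xi$ of $v$ with eigenvalue $\lambda$. (Apply the cited result to the matrices $e^{u_T/2}e^{-u_{T-1}/2}$.)

### 2.2 Comparison

For a path of metrics put $\mathcal E_H=H^{-1}\partial_tH+K_H$. Let $w(G,H)$ be the largest eigenvalue of $\log(G^{-1}H)$.

**Lemma 4.** *Both $f=w(G_t,H_t)$ and $f=d(G_t,H_t)$ satisfy, weakly,*
$$(\partial_t-\Delta)f\le|\mathcal E_G|_{\rm op}+|\mathcal E_H|_{\rm op}.$$

*Proof.* Put $P=G^{-1}H$. By (2) and Cauchy–Schwarz,
$$(\partial_t-\Delta)\log\operatorname{tr}P\le\frac{\operatorname{tr}(P(\mathcal E_H-\mathcal E_G))}{\operatorname{tr}P}\le|\mathcal E_G|_{\rm op}+|\mathcal E_H|_{\rm op}.$$
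Apply this to $\operatorname{Sym}^mE$, divide by $m$, and let $m\to\infty$. This proves the claim for $w$. For $d$, use $E\oplus E^*$. ∎

A continuous subsolution of the heat equation satisfies $f(t)\le e^{(t-s)\Delta}f(s)$ for $s<t$. Hence $\int f$ is nonincreasing. If $f\ge0$, then also $\sup f(t)\le C\int f(s)$ for $t\ge s+\frac12$.

Apply Lemma 4 to a solution and its time translate by $\tau$, divide by $\tau$, and let $\tau\to0$. This shows that $|K|_{\rm op}$ is a subsolution and that the least eigenvalue of $K$ is a supersolution. Passing to $\Lambda^kE$, the sum of the $k$ least eigenvalues is a supersolution.

### 2.3 Singular filtrations

Fix a filtration by saturated Higgs subsheaves. Put $\psi=1+\log^+(1/\operatorname{dist}(\cdot,Z))$, with $\psi=1$ if $Z$ is empty.

**Lemma 5.** *Let $f$ be continuous on $X^\circ$ with $|f|\le C\psi$. A weak inequality $\Delta f\ge b$ on $X^\circ$, with $b\in L^1$, extends to $X$. The same holds for $\Delta-\partial_t$. If $f$ is smooth on $X^\circ$ and $\Delta f\geq b$ there, then $\Delta f\in L^1$ and $\int\Delta f=0$.*

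*Proof.* The $\rho$-neighbourhood of $Z$ has volume $O(\rho^4)$. So there are cutoffs $\chi_\rho\to1$, vanishing near $Z$, with
$$\int\psi\,(|\nabla\chi_\rho|+|\nabla^2\chi_\rho|)=O(\rho^2|\log\rho|).$$
Multiply test functions by $\chi_\rho$ and pass to the limit. For the last claim, use $\int\chi_\rho\Delta f\to0$, then Fatou's lemma and dominated convergence. ∎

A saturated Higgs subsheaf $S\subset E$ of rank $k$ defines a section $s_S$ of $\Lambda^kE\otimes(\det S)^{-1}$. This section vanishes exactly where $S$ is not a subbundle. Give $\det S$ a metric with $i\Lambda F=\deg S$. Off the zero set, (T1) gives
$$\Delta\log|s_S|_H^2=|D''\pi|^2-\operatorname{tr}(\pi K_H)+\deg S.\tag{5}$$
By Łojasiewicz's inequality, $\log|s_S|^2=O(\psi)$ whenever $Z$ contains the zero set. Lemma 5 therefore yields the Chern–Weil formula
$$\deg S=\int\operatorname{tr}(\pi K_H)-\|D''\pi\|^2.\tag{6}$$

As in [J, Sib], Hironaka's theorem gives a Kähler modification $\varpi:\tilde X\to X$, biholomorphic over $X^\circ$, on which the filtration extends to subbundles of $\varpi^*E$. For a smooth metric $H$ on $\varpi^*E$, the orthogonal splitting and the subquotient metrics $\operatorname{gr}_iH$ are smooth on $\tilde X$.

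Formula (6) for $S=E_m$ holds for such metrics, because its right side is a metric-independent Chern–Weil integral on $\tilde X$. In particular $\int\operatorname{tr}K_{\operatorname{gr}_iH}=\deg Q_i$. The statements in (T2) also hold for these metrics, by approximating $\varpi^*\omega$ with Kähler forms.

Let $J$ be the density, on $X^\circ$, of a smooth volume form of $\tilde X$. Smooth forms on $\tilde X$ satisfy $|\gamma|^2\le CJ$ in degree one and $|\Lambda\Gamma|\le CJ$ in degree two. Small negative powers of nonzero holomorphic functions are locally integrable on $\tilde X$. Hence
$$\int e^{\alpha\psi}(1+J)<\infty\quad\text{for small }\alpha>0.\tag{7}$$

In the orthogonal splitting for a metric $G$, write $D''=D''_{\rm gr}+\gamma$. The blocks $\gamma_{ij}:Q_j\to Q_i$ vanish unless $i<j$. The projection $\pi_m$ onto $E_m$ satisfies $D''\pi_m=-\sum_{i\le m<j}\gamma_{ij}$. Expanding $K_G=i\Lambda(D''+D'_G)^2$ gives
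$$K_G=\bigoplus_i K_{\operatorname{gr}_iG}+\beta+\beta^{*_G}+O(|\gamma|_G^2),\qquad\beta=i\Lambda D'_{\operatorname{gr}G}\gamma.\tag{8}$$
The implied constant depends only on $n$ and $r$.

We also note that a unipotent automorphism $U$ satisfies
$$d(G,U^*G)\le C\log(1+|U-1|_G),\tag{9}$$
because $U^{-1}$ is a polynomial in $U-1$.

Put $q_i=\operatorname{gr}_iH_*$. Call a smooth metric $h$ on $Q_i|_{X^\circ}$ *tame* if $d(h,q_i)\le C\psi$.

**Lemma 6.** *The tame metrics with $K_h=\lambda_i$ are exactly the restrictions of admissible metrics on $Q_i^{**}$ with $K_h=\lambda_i$. They exist if and only if $Q_i^{**}$ is polystable.*

*Proof.* Let $h$ be admissible, and choose local generators of $E_i$. Łojasiewicz's inequality for their minors shows that every $H_*$-unit vector of $E_i|_{X^\circ}$ is a combination of them with coefficients at most $e^{C\psi}$. By (T4), $h\le e^{C\psi}q_i$.

Applying (T4) to $\det h$ and its dual shows that $\det h$ is comparable to a smooth metric on $\det Q_i$. The logarithm of the ratio of $\det q_i$ to such a metric is $O(\psi)$. Together with the upper bound, this shows that $h$ is tame.

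Conversely, let $h$ be tame with $K_h=\lambda_i$. Let $S\subset Q_i^{**}$ be a saturated Higgs subsheaf. After enlarging $Z$, the proof of (6) applies and gives
$$\deg S=\lambda_i\operatorname{rk}S-\|D''\pi\|^2 .$$
So $S$ has slope at most $\lambda_i$. In the case of equality, $\pi$ is holomorphic and commutes with $\phi$. It extends by reflexivity, so $S$ is a direct summand. Thus $Q_i^{**}$ is polystable.

By (T4) there is then an admissible solution $h'$, which is tame. Put $P=h'^{-1}h$. The function $\log\operatorname{tr}P$ is subharmonic and $O(\psi)$, so it is constant by Lemma 5. By (2), $D''P=0$. Thus $P$ is a parallel automorphism of $Q_i^{**}$, and $h=h'P$ is admissible. ∎

From now on, $\delta_m=\lambda_{m+1}-\lambda_m$ and $\delta=\min\delta_m$.

## 3. Proof of Theorem 1(a)

If two solutions are asymptotic to $R_t$, then $\int d(H_t,H'_t)$ is nonincreasing and tends to zero at $-\infty$. It therefore vanishes, which proves uniqueness.

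If $\ell=1$, take $H_t=R_t$. Assume now $\ell\ge2$.

Changing $H_*$ changes the splitting by a unipotent automorphism that is smooth on $\tilde X$. By tameness and (9), $R_t$ changes by a distance at most $C\log(1+e^{\delta t/2+C\psi})$. By (7), the integral of this is $O(e^{ct})$. So the choice of $H_*$ is immaterial.

### 3.1 Truncation

Fix $i$ and drop it from the notation. For $0<\epsilon\le1$, define
$$h_\epsilon=qP_\epsilon,\qquad P_\epsilon=m_\epsilon(q^{-1}h),\qquad m_\epsilon(x)=\big((x+\epsilon)^{-1}+\epsilon\big)^{-1}.$$

**Lemma 7.** *We have $\epsilon/2\le P_\epsilon\le1/\epsilon$ and $\|D'_qP_\epsilon\|\le C/\epsilon$, with the norm taken in $q$. For some $\alpha>0$,*
$$\|K_{h_\epsilon}-\lambda\|_1+\|h_\epsilon^{-1}\epsilon\partial_\epsilon h_\epsilon\|_1+\int d(h_\epsilon,h)\le C\epsilon^\alpha .$$

*Proof.* The bounds on $P_\epsilon$ are immediate. Direct differentiation gives
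$$|\epsilon\partial_\epsilon\log m_\epsilon(x)|\le C\min\{1,\epsilon(x+x^{-1})\}.$$
By tameness, $|h_\epsilon^{-1}\epsilon\partial_\epsilon h_\epsilon|\le C\epsilon^\alpha e^{C\alpha\psi}$. With (7), this bounds the second term. Integration in $\epsilon$ bounds the third.

For the first term, consider $h'=h+\epsilon q$. It is induced by the diagonal Higgs embedding $Q\subset(Q,h)\oplus(Q,\epsilon q)$. By (T1), $K_{h'}-\lambda=\mathcal S-\mathcal N$, where $\mathcal N\ge0$ and
$$h'(\mathcal S\eta,\eta)=h((K_h-\lambda)\eta,\eta)+\epsilon q((K_q-\lambda)\eta,\eta).$$
Since $|K_q-\lambda|\le CJ$, it follows that
$$|\mathcal S|_{\rm op}\le|K_h-\lambda|_{\rm op}+C\min\{1,\epsilon e^{C\psi}\}J .$$

Lemma 5, applied to $\log\det(q^{-1}h')$, gives $\int\operatorname{tr}(K_{h'}-\lambda)=0$. Hence $\int\operatorname{tr}\mathcal N=\int\operatorname{tr}\mathcal S$. Using $\mathcal N\ge0$ and (7), we obtain
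$$\|K_{h'}-\lambda\|_1\le C\|K_h-\lambda\|_1+C\epsilon^\alpha .$$
This argument used only tameness and $K_h\in L^1$. The dual metrics satisfy $h_\epsilon^\vee=h'^\vee+\epsilon q^\vee$. Applying the argument again on $Q^*$ bounds $\|K_{h_\epsilon}-\lambda\|_1$.

Finally, integrate (2) for $P_\epsilon$, using Lemma 5. This gives $\|(D''P_\epsilon)P_\epsilon^{-1/2}\|^2\le C/\epsilon$, and hence the derivative bound. ∎

### 3.2 An approximate solution

In the $H_*$-splitting, put
$$G_t=\bigoplus e^{-\lambda_it}h_{i,\epsilon(t)},\qquad \epsilon(t)=e^{\delta t/12}.$$
On $\operatorname{Hom}(Q_j,Q_i)$ with $i<j$, the $G_t$-norm is at most $C\epsilon^{-1}e^{\delta t/2}$ times the $H_*$-norm.

We have $D'_{\operatorname{gr}G_t}=D'_q+P_\epsilon^{-1}D'_qP_\epsilon$. In the $H_*$-norm, $\gamma\in L^2$, $\Lambda D'_q\gamma\in L^1$, and $\|P_\epsilon^{-1}D_q'P_\epsilon\|\le C\epsilon^{-2}$. So (8) gives
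$$\Big\|K_{G_t}-\bigoplus K_{h_{i,\epsilon}}\Big\|_1\le C\epsilon^{-3}e^{\delta t/2}+C\epsilon^{-2}e^{\delta t}\le Ce^{\delta t/4}.$$
Together with Lemma 7, this shows that
$$\|\mathcal E_{G_t}\|_1+\int d(G_t,R_t)\le Ce^{ct}.\tag{10}$$

### 3.3 The exact solution

Each $G_{-T}$ is at bounded distance from $H_*$. Cutting off near $Z$, choose a smooth metric within $e^{-cT}$ of it in the distance $\int d$. Let $H^T_t$, $t\ge-T$, be the solution of (1) starting from this metric. Lemmas 4 and 5 and (10) give
$$\int d(H^T_t,G_t)\le Ce^{ct}\qquad(-T\le t\le0),\tag{11}$$
uniformly in $T$.

For $T'>T$, apply (11) to both solutions at time $-T$. By §2.2, $\sup_Xd(H^T_t,H^{T'}_t)\le Ce^{-cT}$ for $t\ge-T+1$. Thus $H^T$ converges uniformly on compact time intervals.

We next bound $K$. By (10) and (11), $\int d(H^T_s,H^T_{s+\tau})\le C$ for $0\le\tau\le2$. The integrand is a subsolution in $s$, so it is uniformly bounded for $s\ge-T+1$.

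Fix $t\in[-T+3,0]$. For $s\in[t-2,t]$, inequality (4) now gives
$$z(s):=\int_s^t\|K_{H^T_\tau}\|^2d\tau=M(H^T_s)-M(H^T_t)\le L\|K_{H^T_s}\|,$$
with $L$ independent of $T$ and $t$. Hence $-z'\ge z^2/L^2$ on $[t-2,t]$, which forces $z(t-1)\le L^2$. Since $|K|_{\rm op}$ is a subsolution, $\sup_X|K_{H^T_t}|\le C$.

By (T5), the limit is a smooth ancient solution with bounded $K$. Estimates (10) and (11) give the asserted rate. ∎

## 4. The filtration of an ancient solution

In §§4–6, $H_t$ is an arbitrary finite-energy ancient solution, and $K_t=K_{H_t}$.

### 4.1 Limiting eigenvalues

Since $|K|_{\rm op}$ is a subsolution, finite energy implies that $K$ is bounded on $X\times(-\infty,0]$.

Let $\kappa_1\le\dots\le\kappa_r$ be the eigenvalues of $K$. The partial sums $\kappa_1+\dots+\kappa_k$ are bounded supersolutions, so their means are monotone. Hence the limits $\nu_k=\lim_{t\to-\infty}\int\kappa_k$ exist.

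The heat kernel tends uniformly to $1$ at large times. Comparing with the heat flow from time $s\to-\infty$, we find that $\kappa_1+\dots+\kappa_k\ge\nu_1+\dots+\nu_k$ everywhere. Thus every $k$-dimensional subspace $W$ of a fibre satisfies
$$\operatorname{tr}(\pi_WK_t)\ge\nu_1+\dots+\nu_k .\tag{12}$$
Equality holds for $k=r$, because $\int\operatorname{tr}K_t=\deg E$. It also follows that $\kappa\to\nu$ in $L^1$, and hence in $L^2$.

Define $Y(t)=|\nu|^2-\|K_t\|^2$. By (T1),
$$Y(-\infty)=0,\qquad\dot Y=2\|D''K\|^2\ge0.\tag{13}$$

Let $\lambda_1<\dots<\lambda_\ell$ be the distinct values among the $\nu_k$. Let $b_m$ be the sum of those $\nu_k$ that are at most $\lambda_m$. If $\ell=1$, then (12) gives $K\equiv\lambda_1$, so $H_t=e^{-\lambda_1t}H_0$ and (b)–(d) are immediate. Assume $\ell\ge2$.

### 4.2 Lyapunov exponents

Write $H_{-T}=H_0e^{u_T}$ for $T\in\mathbb N$. Let $\Pi$ be the convex hull of the permutations of $\nu$. Integrating (12) in time on each $\Lambda^kE$ shows that the spectrum of $u_T/T$ is majorised by $\nu$, that is, it lies in $\Pi$.

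On the other hand, (4) and (13) give
$$T|\nu|^2-o(T)=\int_{-T}^0\|K_t\|^2dt=M(H_{-T})-M(H_0)\le|\nu|\,\|u_T\|.\tag{14}$$
The norm on $\Pi$ attains its maximum $|\nu|$ only at the permutations of $\nu$. So the ordered spectrum of $u_T/T$ converges to $\nu$ in measure.

We upgrade this to almost everywhere convergence. Let $w_T$ be the sum of the $k$ largest eigenvalues of $u_T$. Lemma 4, for constant paths on $\Lambda^kE$, gives $\Delta w_T\ge-C$. So $\Delta w_T$ is a measure of uniformly bounded total variation.

Green's formula then gives $\|w_T-\int w_T\|_{L^p}\le C$ for some $p>1$. Since $\sum T^{-p}<\infty$, we get $(w_T-\int w_T)/T\to0$ almost everywhere. Hence the spectrum of $u_T/T$ converges to $\nu$ almost everywhere.

By (T6), $v_T=u_T/T$ converges almost everywhere, and boundedly, to an endomorphism $v$ with constant spectrum $\nu$.

### 4.3 Holomorphicity and degrees

Let $\pi_m$ be the spectral projection of $v$ for the eigenvalues $\lambda_1,\dots,\lambda_m$. By (3) and (13),
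$$\int\operatorname{tr}(K_0v_T)+\int\langle\vartheta_T(\operatorname{ad}v_T)D''v_T,D''v_T\rangle\le|\nu|^2 .$$
The positive functions $\vartheta_T(z)$ increase with $T$. They tend to $1/|z|$ for $z<0$ and to $+\infty$ for $z\ge0$. In particular $v_T$ is bounded in $W^{1,2}$, and it converges weakly there to $v$.

Replace $\vartheta_T$ by a fixed $\vartheta_{T_0}$, use weak lower semicontinuity, and then let $T_0\to\infty$. We find that the blocks $(D''v)_{ij}$ vanish for $i\ge j$, and that
$$\int\operatorname{tr}(K_0v)+\sum_{i<j}\frac{\|(D''v)_{ij}\|^2}{\lambda_j-\lambda_i}\le|\nu|^2.\tag{15}$$

Each $\pi_m$ is a polynomial in $v$, so it lies in $W^{1,2}$. Differentiating $[v,\pi_m]=0$ and $\pi_m^2=\pi_m$ gives
$$D''\pi_m=-\sum_{i\le m<j}\frac{(D''v)_{ij}}{\lambda_j-\lambda_i}.$$
By (T3), the $\pi_m$ define a filtration by saturated Higgs subsheaves $E_m$.

Now $v=\lambda_\ell-\sum\delta_m\pi_m$. By (6), the left side of (15) equals $\lambda_\ell\deg E-\sum\delta_m\deg E_m$. The right side equals $\lambda_\ell\deg E-\sum\delta_mb_m$. Thus
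$$\sum_m\delta_m(\deg E_m-b_m)\ge0.\tag{16}$$

Let $\pi_m(t)$ be the $H_t$-orthogonal projection onto $E_m$. On $X^\circ$,
$$\frac1T\log\frac{\det(H_{-T}|E_m)}{\det(H_0|E_m)}=\frac1T\int_{-T}^0\operatorname{tr}(\pi_m(t)K_t)\,dt .$$
This quantity is uniformly bounded. By (T6) and Hadamard's inequality, its upper limit is at most $b_m$ almost everywhere. Integrating over $X$ and using (6), we obtain
$$\deg E_m+\limsup_{T\to\infty}\frac1T\int_{-T}^0\|D''\pi_m(t)\|^2dt\le b_m .$$

Together with (16), this forces $\deg E_m=b_m$. So $Q_i$ has slope $\lambda_i$, and the filtration is increasing. It also shows that
$$\liminf_{t\to-\infty}B(t)=0,\qquad\text{where }B(t):=\sum_m\delta_m\|D''\pi_m(t)\|^2.\tag{17}$$

## 5. Integrability of the second fundamental forms

**Proposition 8.** *We have $B(t)\to0$ as $t\to-\infty$, and $\int_{-\infty}^0B\,dt<\infty$.*

The proof occupies this section. Put
$$I(t)=\int_t^0B,\qquad \Psi=\lambda_\ell-\sum\delta_m\pi_m(t),\qquad a_m=\operatorname{tr}(\pi_mK)-b_m,\qquad a=\sum\delta_ma_m ,$$
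with $a_0=a_\ell=0$. By (12), $a_m\ge0$. By (6), $\int a=B$. Since $\operatorname{tr}(K\Psi)=|\nu|^2-a$, we have
$$\int\operatorname{tr}((K-\Psi)\Psi)=-B,\qquad\|K-\Psi\|^2=2B-Y.\tag{18}$$
Write $K-\Psi=A+K^\perp$, where $A=\bigoplus A_i$ is the block-diagonal part in the $H_t$-orthogonal splitting.

### 5.1 Pointwise control of the graded metrics

Take a unit vector $\eta\in E_i\cap E_{i-1}^\perp$. Apply (12) to the subspaces $E_{i-1}+\mathbb C\eta$ and $E_i\cap\eta^\perp$. This gives
$$-a_{i-1}\le A_i\le a_i,\qquad\text{and hence}\qquad|A|\le Ca.\tag{19}$$
The metrics $h_i(t)=e^{\lambda_it}\operatorname{gr}_iH_t$ satisfy $h_i^{-1}\partial_th_i=-A_i$.

Let $f_m(t)=\log|s_{E_m}|^2_{H_t}+b_mt$. Then $\partial_tf_m=-a_m$. By (5) and Lemma 5, $\Delta f_m\ge-C$ on $X$. Green's formula gives $f_m(t)\le\int f_m(t)+C$. Since $f_m(0)=O(\psi)$, at every point of $X^\circ$ we have
$$\int_t^0a\,d\tau=\sum_m\delta_m\big(f_m(t)-f_m(0)\big)\le I(t)+C\psi .$$
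With (19), this yields
$$d(h_i(t),h_i(s))\le C\int_t^sa\,d\tau\le C\,(I(t)+\psi)\qquad(t\le s\le0).\tag{20}$$

### 5.2 The error $K-\Psi$

The projections evolve by $\partial_t\pi_m=-\pi_mK(1-\pi_m)$. Differentiating $B=\int a$ and using (T1) gives
$$\dot B=-\sum_m\delta_m\Big(\|\pi_mK(1-\pi_m)\|^2+\langle D'K,D'\pi_m\rangle_{L^2}\Big)\le-\frac\delta2\|K^\perp\|^2+C\sqrt{B\dot Y}.\tag{21}$$
The integration by parts is legitimate because $\pi_m\in W^{1,2}$.

Since $K$ is bounded, $\|\nabla a\|^2\le C(B+\dot Y)$. Rellich's theorem gives $\|a\|^2\le\epsilon\|\nabla a\|^2+C_\epsilon\|a\|_1^2$. By (19), for every $\epsilon>0$,
$$\|A\|^2\le\epsilon(B+\dot Y)+C_\epsilon B^2.\tag{22}$$

Take $\epsilon=\frac12$. By (18) and (22), there is $B_0>0$ such that $B\le B_0$ implies $\|K^\perp\|^2\ge B-Y-\frac12\dot Y$. At such times, (21) gives
$$\dot B\le-\frac\delta4B+C(Y+\dot Y).$$
Since $Y$ is nonnegative and nondecreasing, we get $B(t)\le B(s)+C'Y(t)$ whenever $B\le B_0$ on $[s,t]$.

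By (17), we may let $s\to-\infty$ along a sequence with $B(s)\to0$. A continuity argument then gives $B(t)\le C'Y(t)$ whenever $C'Y(t)<B_0/2$. In particular, $B(t)\to0$.

Integrating (21), and using $\int\dot Y\,dt\le Y(0)$, gives
$$\int_t^0\|K^\perp\|^2\le C+C\sqrt{I(t)}.$$
Integrating (22), and using $B\to0$, gives $\int_t^0\|A\|^2\le2\epsilon I(t)+C'_\epsilon$. Therefore
$$\int_t^0\|K-\Psi\|^2\le\tfrac14I(t)+C.\tag{23}$$

### 5.3 A filtered Donaldson functional

For a smooth metric $H$ on $\varpi^*E$, define $\Psi_H$ and $B(H)$ by the formulas above, and set
$$N(H)=M(H)-\sum_i\lambda_i\int\log\det\big((\operatorname{gr}_iH_0)^{-1}\operatorname{gr}_iH\big).$$
Its first variation is $\int\operatorname{tr}((K_H-\Psi_H)H^{-1}\dot H)$. By (18), along the flow,
$$\frac d{dt}N(H_t)=B-\|K-\Psi\|^2.\tag{24}$$

The next lemma is a form of Donaldson's splitting of $M$ along an extension [D].

**Lemma 9.** *For each smooth metric $G$ there is a constant $C_G$ such that all smooth metrics $H$ satisfy*
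$$N(H)\ge-C_G+\sum_i\int\operatorname{tr}\big((K_{\operatorname{gr}_iG}-\lambda_i)u_i\big),\qquad u_i=\log\big((\operatorname{gr}_iG)^{-1}\operatorname{gr}_iH\big).$$

*Proof.* For $s\ge0$, put $H^s=He^{s\Psi_H}$ and $G^s=Ge^{s\Psi_G}$. These metrics are smooth on $\tilde X$. By (6), $\frac d{ds}N(H^s)=-B(H^s)$. By scaling, $B(H^s)\le e^{-\delta s}B(H)$. The same statements hold for $G$. Hence
$$N(H)\ge N(H^s),\qquad N(G^s)\ge N(G)-B(G)/\delta.$$
By (4),
$$N(H^s)-N(G^s)\ge\int\operatorname{tr}\big(K_{G^s}\log((G^s)^{-1}H^s)\big)-\sum_i\lambda_i\int\operatorname{tr}u_i .$$

Let $s\to\infty$, measuring norms with $G^s$. By (8), $K_{G^s}-\bigoplus K_{\operatorname{gr}_iG}\to0$ in $L^1$. The two orthogonal splittings differ by a fixed unipotent $U$, and $\sup|U-1|_{G^s}=O(e^{-\delta s/2})$. So $\log((G^s)^{-1}H^s)-\bigoplus u_i\to0$ uniformly. The inequality follows. ∎

Apply the lemma with $G=H_{t_0}$ and $H=H_t$, where $t\le t_0$. Since $\int\operatorname{tr}(K_{\operatorname{gr}_iG}-\lambda_i)=0$, we may replace $u_i$ by $\log(h_i(t_0)^{-1}h_i(t))$, which is bounded by (20).

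The diagonal part of (8), together with (19), gives
$$\|K_{\operatorname{gr}_iG}-\lambda_i\|_1\le CB(t_0),$$
with $C$ independent of $t_0$. Also $\int\psi\,|K_{\operatorname{gr}_iG}-\lambda_i|<\infty$ by (7). Therefore
$$N(H_t)\ge-C(t_0)-CB(t_0)I(t).$$

Fix $t_0$ with $CB(t_0)\le\frac14$. Then (23) and (24) give, for all $t\le t_0$,
$$I(t)=N(H_0)-N(H_t)+\int_t^0\|K-\Psi\|^2\le C+\tfrac12I(t).$$
So $I$ is bounded. This proves Proposition 8. ∎

## 6. Proof of Theorem 1(b)–(d)

By Proposition 8 and (20), each $h_i(t)$ converges pointwise on $X^\circ$ to a metric $h_i$. Moreover,
$$d(h_i(t),h_i(s))\le C\psi\qquad(-\infty\le t\le s\le0).\tag{25}$$
Form $R_t$ from these metrics, with $H_*=H_0$. We do not yet know that the $h_i$ are smooth.

### 6.1 The splittings

Let $\iota_j(t):Q_j\to E_j$ be the $H_t$-orthogonal lift, and write $|\cdot|_t=|\cdot|_{H_t}$. Differentiating the orthogonality relation gives $\partial_t\iota_j=\pi_{j-1}K\iota_j$.

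We claim that, for $t\le s\le0$, $\eta\in Q_j$ and $\xi\in E_j$,
$$|(\iota_j(s)-\iota_j(t))\eta|_t\le e^{C\psi}|\iota_j(t)\eta|_t\int_t^se^{-\delta(\tau-t)/2}|K^\perp_\tau|\,d\tau,\tag{26}$$
$$|\xi|_t\le e^{C\psi}e^{\lambda_j(s-t)/2}|\xi|_s.\tag{27}$$

We use induction on $j$. For $j=1$, the lift is constant and (27) follows from (25). Assume (27) for $j-1$. Then
$$|\partial_\tau\iota_j(\tau)\eta|_t\le e^{C\psi}e^{\lambda_{j-1}(\tau-t)/2}|K^\perp_\tau|\,|\iota_j(\tau)\eta|_\tau .$$
By (25), $|\iota_j(\tau)\eta|_\tau\le e^{C\psi}e^{-\lambda_j(\tau-t)/2}|\iota_j(t)\eta|_t$. Integrating in $\tau$ proves (26).

The integral in (26) is bounded. So (25) and (26) give (27) for $\xi=\iota_j(s)\eta$. A general $\xi\in E_j$ is the $H_s$-orthogonal sum of such a vector and a vector of $E_{j-1}$. This completes the induction.

Put $\zeta_t=\int_t^0e^{-\delta(\tau-t)/2}|K^\perp_\tau|\,d\tau$. This function is uniformly bounded. It tends to zero in $L^1$, since $\|K^\perp\|^2\le2B\to0$. By (9), and (26) with $s=0$,
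$$d(H_t,R_t)\le C\log(1+e^{C\psi}\zeta_t)+\max_id(h_i(t),h_i).$$
With dominated convergence, we conclude that
$$d(H_t,R_t)\le C\psi,\qquad\int d(H_t,R_t)\to0.\tag{28}$$

### 6.2 Proof of (b)

Near a point of $X^\circ$, choose a holomorphic frame $\xi_1,\dots,\xi_r$ adapted to the filtration. Rescale it to $\xi_k^t=e^{\nu_kt/2}\xi_k$, and use hats for matrices in the rescaled frame.

The matrix $\hat\phi_t$ converges exponentially to that of the graded Higgs field. The matrix $\hat R_t$ converges locally uniformly and exponentially to that of $\bigoplus h_i$.

By (28), $\hat H_t$ and $\hat H_t^{-1}$ are locally bounded. Since $K$ is bounded, the same holds for the matrices of $H_{t+\tau}$, $-1\le\tau\le0$, in the frame $\xi^t$. So (T5) bounds all derivatives of $\hat H_t$ locally.

By (28) again, $\hat H_t$ converges in $C^\infty_{\rm loc}$ to a block-diagonal matrix. Its blocks are the limits of the subquotient metrics $h_i(t)$. Thus each $h_i$ is smooth.

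Since $\|K-\Psi\|\to0$, we get $K_{h_i}=\lambda_i$. By (25), $h_i$ is tame, so it is admissible by Lemma 6. We have found a datum, and by (28) the solution $H_t$ is the one attached to it.

For uniqueness, suppose that two data give the same solution. Then $d(R_t,R'_t)\to0$ almost everywhere along a sequence $t\to-\infty$. For $\xi\in E_i\setminus E_{i-1}$ we have
$$e^{\lambda_it}|\xi|^2_{R_t}\to|[\xi]|^2_{h_i}>0.$$
So the slopes, filtrations and metrics of the two data agree almost everywhere. By saturation and continuity, the data coincide. ∎

### 6.3 Proof of (c)

By (a), $\hat H_t$ converges exponentially in $L^1_{\rm loc}$. Interpolation with the derivative bounds gives exponential convergence in every $C^k_{\rm loc}$. Hence $\hat K_t\to\operatorname{diag}(\nu)$ exponentially in every $C^k_{\rm loc}$.

The frame $\theta_t=(g_t\xi^t_k)_k$ satisfies
$$\partial_t\theta_t=-\tfrac12\theta_t\big(\hat K_t-\operatorname{diag}(\nu)\big).$$
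By Gronwall's inequality, $\theta_t$ and its inverse converge exponentially with all derivatives.

The frame $\theta_t$ is holomorphic for $y_t$. In this frame the Higgs field of $y_t$ is $\hat\phi_t$ and the fixed metric $H_0$ is $\hat H_t$. So $y_t$ converges exponentially, and the limit frame identifies the limit unitarily with $\bigoplus(Q_i,h_i)$. This identification is given by the formula in (c), so it does not depend on the chosen frame. ∎

### 6.4 Proof of (d)

Let $x\in Z$, and choose $m$ with $s_{E_m}(x)=0$. As $t\to-\infty$, the function $f_m(t)$ increases to $\log|s_{E_m}|^2_{R_0}$. By (5), this limit is harmonic on $X^\circ$, because it is computed from the metrics $h_1,\dots,h_m$ and $\sum_{i\le m}\operatorname{tr}K_{h_i}=\deg E_m$. It is also $O(\psi)$, so it is constant. Rescale the metric on $\det E_m$ to make this constant zero.

The holomorphic section $\sigma_t=e^{b_mt/2}s_{E_m}$ then satisfies
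$$|\sigma_t|_{H_t}\le1,\qquad\sigma_t(x)=0,\qquad\int\big|\log|\sigma_t|^2_{H_t}\big|\le r\int d(H_t,R_t)\le Ce^{ct}.$$

Suppose that $|F_{H_t}|\le\rho^{-2}$ on the ball of small radius $\rho$ about $x$. Rescale to the unit ball and use a unitary radial gauge. The connection form is then bounded, so the components of $\sigma_t$ and their $\bar\partial$-derivatives are bounded.

Elliptic estimates give a uniform interior Hölder bound. Hence $|\sigma_t|\le\frac12$ on the ball of radius $c_0\rho$, with $c_0$ independent of $t$ and $\rho$. The integral bound now forces $\rho^{2n}\le Ce^{ct}$.

This inequality fails for $\rho=e^{ct/(4n)}$ when $t$ is sufficiently negative. For such $t$, the curvature therefore exceeds $e^{c|t|/(2n)}$ somewhere within distance $\rho$ of $x$. ∎

## 7. Proofs of the corollaries

**Corollary 2.** A trajectory converging smoothly to $x$ has finite energy and bounded curvature. By (d), $Z$ is empty. So (b) and (c) assign to it a triple $(y_0,E_\bullet,\theta)$.

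For surjectivity, take a triple and pull back the metrics of the $x_i$ by $\theta$. This gives a datum. By (a) and (c), it determines a smoothly convergent trajectory with a unitary identification $\theta'$. The unitary isomorphism $\theta\theta'^{-1}$ carries this trajectory to one with limit $x$ and the given triple.

For injectivity, let $u$ be an isomorphism between the triples of two trajectories $y_t$ and $y'_t$. Then $u^*H'_t$ and $H_t$ have the same datum, so they are equal. It follows that $g'_t=ug_tu^{-1}$, and so $\theta'\circ\operatorname{gr}u=u\circ\theta$. But $\theta'\circ\operatorname{gr}u=\theta$ by the definition of an isomorphism of triples. Thus $u=1$ and $y_t=y'_t$. ∎

**Corollary 3.** By (T1), every ancient solution extends to $\mathbb R$. By the theorem of Li and Zhang [LZ], its forward Uhlenbeck limits extend to the reflexive Higgs sheaf $\mathrm{Gr}^{HNS}(E,\phi)^{**}$. Theorem 1 and Lemma 6 determine the possible backward limits. ∎
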